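# Spin-glass order on Migdal–Kadanoff lattices with three branches and with discrete couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove low-temperature order for the Edwards–Anderson model on the diamond lattice with $n\ge3$ branches, without assuming that the couplings have a density. For every atomless coupling law, the Edwards–Anderson parameter of each spin (poles fixed) and the second moment of the overlap (poles free) tend to one as $T\to0$, uniformly in the lattice. For $n\ge4$, which includes the three-dimensional Migdal–Kadanoff lattice, order holds for every law that takes both signs and has $\mathbb P(J=0)\le2/3$. For symmetric $\pm J$ couplings it holds for every $n\ge3$. The best previous results (Pei, 2026) covered bounded densities for $n\ge4$ and, with computer assistance, Gaussian couplings for $n=3$. We write the law of the effective coupling as a mixture of uniform laws on separated finite sets, and show that a triangular lower bound on the sizes of these sets expands under renormalization. No step is computer-assisted.

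## 1. Introduction

### 1.1 Spin glasses on diamond lattices

Diamond lattices are graphs on which Migdal–Kadanoff renormalization is exact, so that spin-glass order becomes a question about one distributional recursion. The lattice with $n$ branches has effective dimension $1+\log_2n$. For independent couplings distributed as $J$, at temperature $T=1/\beta$, the effective coupling between its two poles satisfies

$$\xi_{k+1}\overset d=\sum_{i=1}^n\xi_k^{(i,1)}\star\xi_k^{(i,2)},\qquad a\star b=\operatorname{artanh}(\tanh a\tanh b),\qquad \xi_0=\beta J,\tag{1.1}$$

where the variables on the right are independent copies of $\xi_k$.

The spin-glass recursion was studied by Southern and Young [SY]. For diluted $\pm J$ couplings and $n=4$, Bray and Feng [BF] located the onset of order at bond density $0.31032$, in agreement with later numerics of Boettcher [Bo]. Amoruso, Marinari, Martin and Pagnani [AMMP] found that quantized and continuous couplings can flow to different fixed points. These results are not rigorous.

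Collet and Eckmann [CE] proved order for even laws with bounded density and finite variance when $n$ is very large. The closest work to ours is that of Pei [P]. His Theorem A gives low-temperature order for $n\ge4$ and every law with a bounded density. His computer-assisted Theorem B treats Gaussian couplings for $n\ge3$, for several $n$ up to temperatures near the numerical critical point. He lists an analytic proof for $n=3$, and order for $\pm J$ couplings with any $n\ge3$, as open problems [P, §8]. In the other direction, Okuyama and Ohzeki [OO] showed that $\pm J$ couplings do not order when $n=2$.

### 1.2 The obstruction

The analytic proof in [P] contracts a bound on the density of $\xi_k$. For $n=3$ this bound can grow by the factor $11/10$ in one step [P, Remark 5.6], so more information has to be propagated.

For discrete couplings there is no density at any level, and branches can cancel exactly. Smoothing the law does not remove this difficulty. The available bound on the smoothing error is multiplied by at least $n$ per level, which is much faster than the growth of the coupling.

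### 1.3 Results

We solve both problems. Theorem A gives the low-temperature conclusions of [P, Theorem A] for all $n\ge3$ and all atomless laws. The errors are bounded by an absolute constant times the concentration function of $J$ at scale $T$.

Theorem B allows atoms. For $n\ge4$ it only requires that $J$ take both signs and be nonzero with probability at least $1/3$. For $n=3$ it covers symmetric $\pm J$ couplings, among others. Together with [OO], it shows that *the symmetric $\pm J$ model on the diamond lattice with $n\ge2$ branches orders at positive temperature if and only if $n\ge3$.*

### 1.4 The mechanism

*Combs* (Section 3). A comb is a finite set of well-separated reals. We write the law of $\xi_k$ as a mixture of uniform laws on combs of random size $K$, and follow the function $j\mapsto\mathbb E(1-j/K)_+$. Such decompositions come from Littlewood–Offord theory; see Leader and Radcliffe [LR] and Juškevičius [J], and [MWW] for related majorization inequalities. Sums are handled by the symmetric chain decomposition of [BTK]. The additional fact we need is that the series map squares a lower bound on this function. Its proof is a discrete form of Pei's conditioning on the stronger half of a branch.

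*Growth* (Section 5). With three branches, the lower bound $(1-j/L)_+^2$ reproduces itself with a larger $L$ once $L\ge40$. An expanding family of comparison laws also underlies the computer-assisted proof in [P]. Ours reduces to one explicit polynomial inequality, and the true law need not be symmetric or unimodal.

*Large atoms* (Section 6). To reach $L=40$ we show that the atoms of the zero-temperature recursion decay. This takes finitely many levels, over which a small temperature is a bounded perturbation.

*Transfer to the bulk* (Section 4). We use Pei's transfer theorem, which follows the ancestor-chain argument of [CE]. We add a cavity argument for spins of low level.

### 1.5 Organization

Section 2 states the results. Sections 3 and 4 set up the tools, and Sections 5 and 6 prove Theorems A and B. Section 7 lists open problems. Appendix A contains two explicit inequalities and the case $n=2$.

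## 2. Model and results

### 2.1 The lattice and its observables

The graph $\mathbb D_0$ is an edge joining the poles $A,B$. In $\mathbb D_N$ the poles are joined by $n$ branches. Each branch has two *halves*, copies of $\mathbb D_{N-1}$ that meet at its *midpoint*. The copies of $\mathbb D_k$ arising in this construction are the *sub-diamonds of scale $k$*, and the midpoints of their branches have *level* $k$. The vertex set is $\mathcal V_N$.

The couplings $J_e$ are independent copies of $J$. We write $\langle\cdot\rangle$ for the Gibbs average with weight $\exp(\beta\sum_{e=xy}J_e\sigma_x\sigma_y)$ and free poles. We write $\langle\cdot\rangle_{\rm fix}$ when $\sigma_A,\sigma_B$ have arbitrary prescribed values. Two replicas $\sigma,\tau$ have overlap $R_{12}=|\mathcal V_N|^{-1}\sum_x\sigma_x\tau_x$.

In the representation of Chayes, Machta and Redner [CMR], each edge satisfied in both replicas is independently *blue* with probability $1-e^{-4\beta|J_e|}$. Let $C(A)$ be the blue cluster of $A$, and $M_N$ the largest size of any other blue cluster. Let $C_\pm$ be a largest blue cluster on which $\sigma\tau=\pm1$, and put $\mathcal I_N=(|C_+|-|C_-|)/|\mathcal V_N|$. All cluster statements refer to free poles.

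The concentration function is

$$Q(X,\delta)=\sup_y\mathbb P(y\le X<y+\delta)\quad(\delta>0),\qquad Q(X,0)=\sup_y\mathbb P(X=y).$$

It decreases to $Q(X,0)$ as $\delta\downarrow0$, and adding an independent variable to $X$ cannot increase it. Throughout, $\gamma=2^{-1/3000}$.

### 2.2 Theorem A: order for $n\ge3$

**Theorem A.** *There are absolute constants $\varepsilon_0>0$ and $C_0<\infty$ with the following property. Let $n\ge3$, let $J$ have any law, and let $T>0$ satisfy $\varepsilon:=Q(J,T)\le\varepsilon_0$. Then, for all $N\ge1$:*

1. *$\mathbb E\langle\sigma_A\sigma_B\rangle^2$ and $\mathbb P(B\in C(A))$ are at least $1-C_0\varepsilon\gamma^N$.*
2. *$\mathbb E\langle\sigma_x\rangle_{\rm fix}^2\ge1-C_0\varepsilon$ for every vertex $x$.*
3. *$\mathbb E\langle R_{12}^2\rangle$ and $\mathbb E\,\mathcal I_N^2$ are at least $1-C_0\varepsilon$.*
4. *$\mathbb P\big(B\in C(A),\ |C(A)|>(1-\theta)|\mathcal V_N|\big)\ge1-C_0\varepsilon/\theta$ for $0<\theta<1$.*

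*Moreover $\mathbb EM_N/|\mathcal V_N|\to0$ as $N\to\infty$.*

For every atomless law, $\varepsilon\to0$ as $T\to0$. If $J$ has a density bounded by $\phi$, then $\varepsilon\le\phi T$.

### 2.3 Theorem B: couplings with atoms

**Theorem B.** *Suppose that $\mathbb P(J>0)>0$ and $\mathbb P(J<0)>0$, and that one of the following holds:*

- *(a) $n\ge4$ and $\mathbb P(J=0)\le2/3$;*
- *(b) $n=3$, $J$ is symmetric, and every sum of an odd number of independent copies of $J$ is almost surely nonzero;*
- *(c) $n=3$ and $Q(J,0)<1/40$.*

*Then there are $T_0,c>0$ and $C_1<\infty$, depending only on $n$ and the law of $J$, such that for all $0<T\le T_0$:*

1. *$\mathbb E\langle\sigma_A\sigma_B\rangle^2$ and $\mathbb P(B\in C(A))$ are at least $1-C_1\gamma^N$ for all $N\ge1$.*
2. *$\mathbb E\langle\sigma_x\rangle_{\rm fix}^2\ge c$ for all $N\ge1$ and every vertex $x$.*
3. *$\mathbb E\langle R_{12}^2\rangle$, $\mathbb E\,\mathcal I_N^2$ and $\mathbb E|C(A)|/|\mathcal V_N|$ have lower limits at least $c$ as $N\to\infty$.*
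4. *$\mathbb EM_N/|\mathcal V_N|\to0$.*

Case (a) contains $\pm J$ couplings with any nondegenerate bias. Case (b) contains every symmetric law on the odd integers.

### 2.4 Remarks on the statements

The range $n\ge3$ is optimal in Theorem B by [OO]. The next proposition, proved in Appendix A, shows that it is also optimal in Theorem A.

**Proposition 2.1.** *Let $n=2$ and let $J$ be symmetric and unimodal with finite variance, for example Gaussian. Then $\mathbb E\langle\sigma_A\sigma_B\rangle^2\to0$ at every $T>0$.*

**Remark 2.2 (Scope).**

(a) Some bound on $\mathbb P(J=0)$ is necessary. For $n=4$, the probabilities $p_k=\mathbb P(\xi_k\ne0)$ satisfy $p_{k+1}\le4p_k^2$, so there is no order if $\mathbb P(J=0)>3/4$. The threshold predicted in [BF] for diluted $\pm J$ couplings is $\mathbb P(J=0)\approx0.690$.

(b) In Theorem B, $c$ cannot in general be close to one. For symmetric $\pm J$ couplings and $N=1$, a midpoint feels zero field with probability $1/2$.

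(c) For symmetric laws $\mathbb E\langle\sigma_x\rangle_{\rm fix}=0$ at non-pole vertices, so the order is of spin-glass type. For strongly biased laws it may be ferromagnetic.

(d) Our temperatures are very low. We do not improve the temperature range of [P] for Gaussian couplings.

## 3. The recursion on combs

### 3.1 Zero temperature

Put $a\diamond b=\operatorname{sgn}(ab)\min(|a|,|b|)=\frac12(|a+b|-|a-b|)$. We have $a\star b=\frac12(\log\cosh(a+b)-\log\cosh(a-b))$ and $0\le|x|-\log\cosh x\le\log2$. Hence

$$|a\star b-a\diamond b|<\tfrac12.\tag{3.1}$$

Define $\zeta_k$ from the same couplings as $\xi_k$, using (1.1) with $\diamond$ in place of $\star$ and $\zeta_0=J$. The map $\diamond$ is $1$-Lipschitz in each variable, so an error $e$ at one level becomes at most $n(2e+\frac12)$ at the next. Therefore

$$|\xi_k-\beta\zeta_k|\le(2n)^k.\tag{3.2}$$

### 3.2 Profiles

**Definition 3.1.** For $\delta\ge0$, a *$\delta$-comb* is a nonempty finite subset of $\mathbb R$ whose points are at mutual distance at least $\delta$. A random variable has *$\delta$-profile* $\Pi$ if its law is that of a uniform point of a random $\delta$-comb whose size $K$ satisfies

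$$\mathbb E(1-j/K)_+\ge\Pi(j)\qquad(j=1,2,\dots).$$

For real $L\ge1$ put $\Pi_L(j)=(1-j/L)_+$.

Any $j$ atoms of such a variable have total mass at most $1-\Pi(j)$. We often use the following count. If a multiset of $M$ reals is partitioned into combs of sizes $m_i$, then its uniform law has profile $M^{-1}\sum_i(m_i-j)_+$.

**Lemma 3.2.**

(a) *If $X$ has $\delta$-profile $\Pi$, then $Q(X,\delta)\le1-\Pi(1)$.*

(b) *If $Q(X,\delta)\le1/L$, then $X$ has $\delta$-profile $\Pi_L$.*

(c) *If $X$ has $\delta$-profile $\Pi$, then it has $2\delta$-profile $j\mapsto\Pi(2j)$.*

Part (b) is the representation lemma of [J], for general laws.

*Proof.* (a) A half-open interval of length $\delta$, or a single point, meets a $\delta$-comb at most once.

(b) Let $F^{-1}$ be the quantile function of $X$. For all but countably many $v\in(0,1-1/L)$, the points $F^{-1}(v)$ and $F^{-1}(v+1/L)$ are distinct and at least $\delta$ apart. Indeed, for $\delta>0$, a failure with $F^{-1}$ continuous at $v+1/L$ produces a half-open interval of length $\delta$ and mass above $1/L$. For $\delta=0$, a failure forces $v$ to be the left end of the quantile interval of an atom.

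So for almost every $u\in(0,1/L)$, the points $F^{-1}(u+i/L)$ with $i\ge0$ and $u+i/L<1$ form a $\delta$-comb. Its size $K(u)$ is $\lfloor L\rfloor$ or $\lceil L\rceil$. Choosing $u$ with density $K(u)$ represents the law of $X$, and $\mathbb E[1/K]=1/L$. These two properties of $K$ give

$$\mathbb E(1-j/K)_+=\Pi_L(j)\quad\text{for all integers }j\ge0.\tag{3.3}$$

(c) Split each comb into its points of odd and of even rank, and use $(m_1-j)_++(m_2-j)_+\ge(m_1+m_2-2j)_+$. ∎

### 3.3 The series step

**Lemma 3.3.** *Let $X,X'$ be independent with $\delta$-profiles $\Pi,\Pi'\ge0$. Then $X\diamond X'$ has $\delta$-profile $\Pi\Pi'$. If $\delta>1$, then $X\star X'$ has $(\delta-1)$-profile $\Pi\Pi'$.*

*Proof.* Condition on the two combs $E,F$, of sizes $k,l$. Order their disjoint union by modulus, breaking ties in a fixed way. Assign each pair $(a,b)\in E\times F$ to the later of its two entries.

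The pairs assigned to $b$ are those in which $a$ runs through an initial segment of $E$ in this order. For these pairs $a\diamond b=\pm a$, with a sign depending only on $b$. Their values therefore form a $\delta$-comb, unless there are none. The same holds for the pairs assigned to an element of $E$.

A class of size $m$ contains at most $(m-j)_+$ pairs in which $a$ has rank above $j$ in $E$ and $b$ has rank above $j$ in $F$. So the class sizes satisfy

$$\sum_i(m_i-j)_+\ge(k-j)_+(l-j)_+.$$

Divide by $kl$ and average over the independent combs. For $\star$, use the same classes and (3.1). ∎

### 3.4 The parallel step

Let $k\otimes l$ be the list $k+l-1,\,k+l-3,\dots,|k-l|+1$, which has length $\min(k,l)$. The multiset of sums of two $\delta$-combs $a_1<\dots<a_k$ and $b_1<\dots<b_l$ splits into $\delta$-combs with these sizes [BTK]. To see this, remove the comb

$$a_1+b_1<\dots<a_k+b_1<a_k+b_2<\dots<a_k+b_l$$

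and repeat without $a_k$ and $b_1$.

Extend $\otimes$ to lists entry by entry, and let $\nu(k_1,\dots,k_4)$ be the length of $k_1\otimes\dots\otimes k_4$. Then

$$\nu(k_1,\dots,k_4)=\sum_{m\in k_1\otimes k_2\otimes k_3}\min(m,k_4).\tag{3.4}$$

Let $G_k$ be uniform on the $k$-term progression of step $1$ centred at $0$. Applied to such progressions, the splitting produces centred progressions whose lengths all have one parity. So, with independent summands,

$$\frac{\nu(k_1,\dots,k_4)}{k_1k_2k_3k_4}=\max_x\mathbb P(G_{k_1}+\dots+G_{k_4}=x),\tag{3.5}$$

and the maximum is attained at $0$ or at $\pm\frac12$. In particular $\nu$ is symmetric. For independent random sizes put

$$\Lambda(K_1,\dots,K_4)=\mathbb E\,\frac{\nu(K_1,\dots,K_4)}{K_1K_2K_3K_4}.$$

**Lemma 3.4.** *Let $X_1,\dots,X_4$ be independent, and represented by $\delta$-combs of independent sizes $K_i$.*

(a) *$X_1+X_2+X_3$ has $\delta$-profile $j\mapsto1-j\Lambda(K_1,K_2,K_3,j)$.*

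(b) *$Q(X_1+\dots+X_4,\delta)\le\Lambda(K_1,\dots,K_4)$.*

(c) *$\Lambda$ does not decrease if an argument $K$ is replaced by $K^*$, where $\mathbb E(1-m/K^*)_+\le\mathbb E(1-m/K)_+$ for all integers $m\ge1$. If the other three arguments are always even, only even $m$ are needed.*

*Proof.* Parts (a) and (b) follow from the splitting, (3.4) and Lemma 3.2(a). By (3.4),

$$\mathbb E\,\frac{\nu(k_1,k_2,k_3,K)}K=\sum_{m\in k_1\otimes k_2\otimes k_3}\big(1-\mathbb E(1-m/K)_+\big).$$

All entries $m$ are even when $k_1,k_2,k_3$ are even. With the symmetry of $\nu$, this gives (c). ∎

We use two standard facts about symmetric unimodal laws [An, Bi]; see also [P, Lemma 6.2]. First, adding an independent variable to a symmetric unimodal $Y$ does not increase $\mathbb P(|Y|\le t)$. Second, if $\mathbb P(|Y_i'|\le t)\le\mathbb P(|Y_i|\le t)$ for all $i$ and $t$, for two families of independent symmetric unimodal variables, then the same inequality holds for their sums.

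**Lemma 3.5 (Continuum comparison).** *Let $Y_i$ be independent with a continuous, compactly supported, symmetric unimodal density $g$. Let $X_i$ be independent with $\delta$-profile $j\mapsto\mathbb P(|Y_1|>j/2)$.*

(a) *$X_1+X_2+X_3$ has $\delta$-profile $j\mapsto\mathbb P(|Y_1+Y_2+Y_3|>j/2)-\frac13j\,g(0)^3$.*

(b) *$Q(X_1+\dots+X_4,\delta)\le g^{*4}(0)+\frac13g(0)^2\|g\|_2^2$.*

*Proof.* Fix sizes $k_1,\dots,k_4$. Let $c_x$ be the probabilities in (3.5), and let $v$ be the density of a sum of independent uniform variables on $[-k_i/2,k_i/2]$. Then $v=\sum_xc_x\,b(\cdot-x)$, where $b$ is the centred cubic B-spline. If the $x$ are integers, then

$$v(0)=\tfrac23c_0+\tfrac13c_1,\qquad v''(0)=2(c_1-c_0).$$

If they are half-integers, then

$$v(0)=\tfrac{23}{24}c_{1/2}+\tfrac1{24}c_{3/2},\qquad v''(0)=c_{3/2}-c_{1/2}.$$

In both cases

$$\max_xc_x\le v(0)-\tfrac16v''(0).\tag{3.6}$$

Let $h$ be obtained by averaging $g$ over each interval $[i/2,(i+1)/2]$, $i\in\mathbb Z$. It is a mixture of the uniform densities on $[-K^*/2,K^*/2]$, for an integer-valued $K^*$ with $\mathbb E(1-j/K^*)_+=\mathbb P(|Y_1|>j/2)$. By Lemma 3.4(c) we may replace the sizes of the $X_i$ by copies of $K^*$.

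Averaging (3.6) then gives $\Lambda\le u(0)-\frac16u''(0)$, where $u=h^{*3}*h_4$. Here $h_4$ is the uniform density on $[-j/2,j/2]$ in case (a), and $h_4=h$ in case (b).

The function $t\mapsto\int_{-t}^th$ interpolates the concave function $t\mapsto\int_{-t}^tg$ linearly, so it lies below it. Hence $u(0)\le(g^{*3}*h_4)(0)$. The positive and negative parts of the measure $h'$ each have mass at most $g(0)$. Since $u''=h'*h'*h*h_4$, we get $-u''(0)\le2g(0)^2\|h*h_4\|_\infty$. Finally, $\|h*h_4\|_\infty$ is at most $g(0)$ in case (a), and at most $\|h\|_2^2\le\|g\|_2^2$ in case (b). ∎

## 4. From effective couplings to the bulk

Put $\omega_k=Q(\xi_k,1)$ and $\Omega_j=\sum_{k\ge j-1}\omega_k$.

Let $x$ have level $j$. For $j\le k\le N$, exactly one sub-diamond of scale $k$ contains $x$ as a non-pole vertex. Let $\Delta_k=\big||\xi'|-|\xi''|\big|$, where $\xi',\xi''$ are the effective couplings of the two halves of its branch through $x$. For every choice of real couplings, [P, Lemma 4.1 and §4.5] gives

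$$\langle\sigma_x\rangle_{\rm fix}^2\ge1-\sum_{k=j}^N\operatorname{sech}^2\Delta_k.\tag{4.1}$$

The next statement is a special case of [P, Theorem 4.6 and Corollary 4.7], which make no regularity assumption on $J$.

**Proposition 4.1 (Pei's transfer theorem).** *Suppose $\Omega_1<\infty$.*

(a) *$\mathbb E\langle\sigma_A\sigma_B\rangle^2$ and $\mathbb P(B\in C(A))$ are at least $1-3\omega_N$.*

(b) *$\mathbb E\langle\sigma_x\rangle_{\rm fix}^2\ge1-6\Omega_j$ if $x$ has level $j$.*

(c) *$\mathbb E\langle R_{12}^2\rangle\ge(1-9\Omega_1)_+^2$ and $\mathbb E\,\mathcal I_N^2\ge(1-12\Omega_1)_+^2-3\Omega_1$. The probability in Theorem A(4) is at least $1-9\Omega_1/\theta$.*

(d) *Put $\kappa=\sum_{j\ge1}(2n-1)(2n)^{-j}(1-6\Omega_j)_+$. As $N\to\infty$, $\mathbb E|C(A)|/|\mathcal V_N|$ has lower limit at least $\kappa$, both $\mathbb E\langle R_{12}^2\rangle$ and $\mathbb E\,\mathcal I_N^2$ have lower limits at least $\kappa^2$, and $\mathbb EM_N/|\mathcal V_N|\to0$.*

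*Proof.* Covering by unit intervals gives $\mathbb P(|\xi_k|<t)\le(1+2t)\omega_k$ and $\mathbb P(||\xi_k|-y|<t)\le2(1+2t)\omega_k$. With these bounds, the integrals of [P, Definition 4.4] satisfy $a^{\rm s}_k\le3\omega_{k-1}$, $a^{\rm b}_k\le(4+2\log2)\omega_{k-1}\le6\omega_{k-1}$ and $S_N,P_N\le3\omega_N$. Substitute them in the cited results. ∎

Integrating the second covering bound against $2\operatorname{sech}^2t\tanh t$ also gives

$$\sup_{y\ge0}\mathbb E\operatorname{sech}^2(|\xi_k|-y)\le6\omega_k.\tag{4.2}$$

When $J$ has large atoms, part (b) says nothing about spins of low level. The next lemma covers them.

**Lemma 4.2.** *Fix $j_0\ge1$ and $\eta>0$ with $p:=\min\{\mathbb P(J\ge\eta),\mathbb P(J\le-\eta)\}>0$, and put $M=(2n)^{j_0}$. If $6\Omega_{j_0}\le1/100$ and $2^Me^{-2\beta\eta}\le1/10$, then $\mathbb E\langle\sigma_x\rangle_{\rm fix}^2\ge p^M/3$ for all $N$ and $x$.*

*Proof.* By Proposition 4.1(b) we may assume that $x$ has level below $j_0$. Let $D$ be the sub-diamond of scale $\min(j_0,N)$ that contains $x$ as a non-pole vertex, and let $a,b$ be its poles. Let $\langle\cdot\rangle_0$ be the fixed-pole measure of $\mathbb D_N$ with the couplings of $D$ set to zero.

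If $a\notin\{A,B\}$, then $a$ has level above $j_0$ and is the midpoint of a branch containing $D$. Each gap $\Delta_k$ in (4.1) for $a$ then compares a half containing $D$ with an independent, unmodified half. By (4.2), $\mathbb E(1-\langle\sigma_a\rangle_0^2)\le1/100$. This is trivial for $a\in\{A,B\}$, and it holds for $b$ as well.

Let $s_a,s_b$ be the more likely values of $\sigma_a,\sigma_b$ under $\langle\cdot\rangle_0$. Then $\langle\mathbf 1\{\sigma_a\ne s_a\}\rangle_0\le\frac12(1-\langle\sigma_a\rangle_0^2)$, and likewise for $b$. By Markov's inequality, with probability at least $9/10$ the pair $(s_a,s_b)$ has $\langle\cdot\rangle_0$-probability at least $9/10$. This event and the two signs depend only on the couplings outside $D$.

Put $s_y=1$ at the other vertices of $D$. With conditional probability at least $p^M$, every edge $yz$ of $D$ has $J_{yz}s_ys_z\ge\eta$. The effective coupling $\xi_D$ of $D$ then has the sign of $s_as_b$. Restoring the couplings of $D$ reweights the law of $(\sigma_a,\sigma_b)$ by $e^{\xi_D\sigma_a\sigma_b}$, so $(s_a,s_b)$ still has probability at least $9/10$.

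Given these two spins, every configuration on $D$ other than $s$ has relative weight at most $e^{-2\beta\eta}$. So $s$ has conditional probability at least $9/10$. Thus $\langle\sigma_x\rangle_{\rm fix}\ge0.62$ on an event of probability at least $0.9p^M$. ∎

## 5. Coupling growth for $n\ge3$

Let $W,W_1,W_2,W_3$ be independent with density $2(1-|x|)_+^3$, so that $\mathbb P(|W|>x)=(1-x)_+^4$. This is the law of the $\diamond$-product of two independent triangular variables on $[-1,1]$. Put

$$\Theta(x)=\mathbb P(|W_1+W_2+W_3|>x),\qquad\lambda=\tfrac{2100}{2099}.$$

**Lemma 5.1 (The triangular law expands).** *For $0\le x\le\lambda$,*

$$\Theta(x)\ge(1-x/\lambda)^2+x/75.$$

The proof is in Appendix A. The term $x/75$ pays for discretization.

**Proposition 5.2 (One step).** *Let $n\ge3$, $\delta>1$ and $L\ge40$. If $\xi_k$ has $\delta$-profile $\Pi_L^2$, then $\xi_{k+1}$ has $(\delta-1)$-profile $\Pi_{\lambda L}^2$.*

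*Proof.* By Lemma 3.3, each branch has $(\delta-1)$-profile $\Pi_L^4$. Apply Lemma 3.5(a) with $Y_i=LW_i/2$, for which $g(0)=4/L$. With $x=j/L$, the sum of three branches has $(\delta-1)$-profile

$$\Theta(x)-\frac{64x}{3L^2}\ge\Theta(x)-\frac x{75}.$$

Use Lemma 5.1 for $x\le\lambda$; for $x>\lambda$ there is nothing to prove. The remaining $n-3$ branches only translate the combs. ∎

Each level uses up one unit of separation. We recover it periodically by thinning the combs.

**Theorem 5.3 (Finite-size criterion).** *Let $n\ge3$, and let the law of $J$ and $\beta$ be arbitrary. If $Q(\xi_m,6000)\le q\le1/40$ for some $m\ge0$, then $\omega_{m+k}\le4q\gamma^k$ for all $k\ge0$.*

*Proof.* Put $L=1/q$. By Lemma 3.2(b), $\xi_m$ has $6000$-profile $\Pi_L\ge\Pi_L^2$. Apply Proposition 5.2 $3000$ times. Since $\lambda^{3000}>e^{10/7}>4$, the variable $\xi_{m+3000}$ has $3000$-profile $\Pi_{4L}^2$. By Lemma 3.2(c) it has $6000$-profile $\Pi_{2L}^2$.

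Iterating, $\xi_{m+k}$ has $1$-profile $\Pi_{L'}^2$ with $L'=2^{\lfloor k/3000\rfloor}L$. Lemma 3.2(a) gives $\omega_{m+k}\le2/L'\le4q\gamma^k$. ∎

*Proof of Theorem A.* Take $\varepsilon_0=1/240000$. Then $Q(\xi_0,6000)\le6000\varepsilon\le1/40$, so $\omega_k\le24000\,\varepsilon\gamma^k$. Apply Proposition 4.1. ∎

## 6. Decay of atoms at zero temperature

We show that $Q(\zeta_k,0)\to0$ in cases (a) and (b) of Theorem B. All combs in this section are $0$-combs.

### 6.1 Four or more branches

For a finitely supported $p\ge0$ on $\mathbb Z$, put $\|p\|=\big(\sum_x(p*p)(x)^2\big)^{1/4}$. This is the $L^4$ norm of the Fourier series of $p$. It is therefore convex, and $\max p^{*4}\le\|p\|^4$.

Let $p^+$ be obtained by placing the values of $p$ in decreasing order at $0,1,-1,2,-2,\dots$. Gabriel's rearrangement inequality ([G]; see [HLP, Chapter X]) states that $\|p\|\le\|p^+\|$.

**Proposition 6.1.** *Let $n\ge4$. If $Q(\zeta_k,0)\le q$ with $0<q\le2/3$, then $Q(\zeta_{k+1},0)\le0.999\,q$.*

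*Proof.* It suffices to treat four branches. Put $L=1/q$. By Lemmas 3.2(b) and 3.3, a branch $Y$ has $0$-profile $\Pi_L^2$.

*The range $q\le1/7$.* Use Lemma 3.5(b) with $g(x)=2q(1-2q|x|)_+$. Here $\|g\|_2^2=4q/3$ and $g^{*4}(0)=302q/315$ [P, Lemma 5.2]. The resulting bound is

$$q\big(\tfrac{302}{315}+\tfrac{16}9q^2\big)<0.996\,q.$$

*A bound for larger $q$.* Let $P$ be the nonincreasing probability vector with partial sums $1-\Pi_L(j)^2$. We claim that

$$Q(\zeta_{k+1},0)\le\|P^+\|^4.\tag{6.1}$$

Only atoms of the summands contribute to atoms of the sum. It therefore suffices to bound $\max p^{*4}$, where $p$ is the law of $Y$ restricted to finitely many atoms. The group generated by these atoms has a homomorphism to $\mathbb Z$ that is injective on them. Applying it cannot decrease $\max p^{*4}$, so we may take $p$ on $\mathbb Z$.

Any $j$ values of $p$ sum to at most $1-\Pi_L(j)^2$, that is, $p$ is weakly majorized by $P$. Hence $p$ lies pointwise below a convex combination of rearrangements of $P$. Convexity and Gabriel's inequality give (6.1).

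*The range $1/7\le q\le1/2$.* Let $P_s=(s-1,s-3,\dots)$, with only the positive entries kept. Squaring these short sequences gives the table below. For example, $P_6^+=(1,5,3)$ has convolution square $(1,10,31,30,9)$, whose squared entries sum to $2043$.

| $s$ | $\Vert P_s^+\Vert^4$ | $\lfloor s^2/4\rfloor^{7/2}$, rounded down |
|---:|---:|---:|
| 4 | 118 | 128 |
| 5 | 528 | 529 |
| 6 | 2043 | 2187 |
| 7 | 5856 | 5985 |
| 8 | 15484 | 16384 |
| 9 | 34656 | 35777 |
| 10 | 74205 | 78125 |
| 11 | 142768 | 147885 |
| 12 | 266658 | 279936 |
| 13 | 462512 | 480145 |
| 14 | 785815 | 823543 |

In every row the ratio is below $0.999$. Let $K,K'$ be independent copies of the size in (3.3). Then $s=K+K'$ lies in $[4,14]$, and $KK'=\lfloor s^2/4\rfloor$. The vector $P_s/(KK')$ has partial sums $1-(1-j/K)_+(1-j/K')_+$, so its expectation is $P$. By convexity and Jensen's inequality,

$$\|P^+\|^4\le0.999\,\big(\mathbb E(KK')^{-1/8}\big)^4\le0.999\,\mathbb E[1/K]=0.999\,q.$$

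*The range $1/2\le q\le2/3$.* Put $v=1-q\in[\frac13,\frac12]$ and $w=v^2-v^4$. Then $P=(1-v^2,v^2)$ and $\|P^+\|^4=1-4w+6w^2$. Since $w=8/81$ at $v=1/3$ and $dw/dv\le0.55$, we have $4-6w\ge4.5-3.3v$. Hence

$$\frac{4w-6w^2}v\ge(v-v^3)(4.5-3.3v).$$

The right side is log-concave and exceeds $1.007$ at both endpoints. Thus $\|P^+\|^4\le q-0.007v\le0.999q$. ∎

**Lemma 6.2.** *In case (a) of Theorem B, $Q(\zeta_k,0)\le2/3$ for some $k$.*

*Proof.* Otherwise each $\zeta_k$ has an atom $x_k$ of mass above $2/3$. Then $x_0\ne0$. Replacing $J$ by $-J$ does not change $\zeta_k$ for $k\ge1$, so we may assume $x_0>0$.

Suppose $x_k>0$. Let $Y$ be one branch of $\zeta_{k+1}$, and $S_m$ the sum of the first $m$ branches. Each $S_m$ has an atom of mass above $2/3$, because $S_n$ does. Since $\mathbb P(Y=x_k)>4/9>1/3$, this atom of $Y$ is at $x_k$. The same argument shows inductively that the atom of $S_m$ is at $mx_k$. Thus $x_{k+1}=nx_k>0$.

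Put $d_k=\mathbb P(\zeta_k<x_k)$ and $e_m=\mathbb P(S_m<mx_k)$. If one half of a branch equals $x_k$ and the other is smaller, then $Y<x_k$. So $e_1\ge\frac43d_k$. Similarly $e_{m+1}\ge\frac23(e_m+e_1)$, so $e_m\ge e_1$ for all $m$. Hence $d_{k+1}\ge\frac43d_k$ for all $k$. This is impossible, since $d_0\ge\mathbb P(J<0)>0$. ∎

### 6.2 Three branches

In case (b), all combs can be taken of even size. The sum is then compared with a sum of half-integer variables, and the condition $L\ge40$ is no longer needed.

For real $a\ge1$ put

$$Z_i=\lfloor aW_i\rfloor+\tfrac12,\qquad\Theta_a(t)=\mathbb P(|Z_1+Z_2+Z_3|>t).$$

**Lemma 6.3.** *If $a\ge2$, then $\max\{\Theta_a(t),\Theta_2(t)\}\ge\Pi_{\lambda a}(t)^2$ for all integers $t\ge1$.*

The proof is in Appendix A.

**Proposition 6.4.** *In case (b) of Theorem B, $Q(\zeta_k,0)\le\lambda^{1-k}$ for all $k\ge1$.*

*Proof.* Each $\zeta_k$ is symmetric. Since $x\diamond y\in\{\pm x,\pm y\}$, it always equals one of the finitely many signed sums of $3^k$ distinct couplings. By hypothesis each of these sums is almost surely nonzero. So $\mathbb P(\zeta_k=0)=0$.

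Suppose that $|\zeta_k|$ has $0$-profile $\Pi_a^2$. By Lemma 3.3, the modulus of a branch is represented by combs $E\subset(0,\infty)$ whose size $K$ satisfies $\mathbb E(1-i/K)_+\ge\Pi_a(i)^4$. By symmetry, the branch itself is represented by the combs $E\cup(-E)$, of size $2K$.

The masses of $Z_1$ are symmetric and nonincreasing away from $0$. So $Z_1$ has the law of $G_{2K^*}$ for a random integer $K^*$, and

$$\mathbb E(1-i/K^*)_+=\mathbb P(|Z_1|>i)=\Pi_a(i)^4.$$

Use Lemma 3.4(a), the even case of Lemma 3.4(c), and (3.5). They show that $\zeta_{k+1}$ is represented by combs whose size $M$ satisfies

$$\mathbb E(1-2t/M)_+\ge1-2t\,\mathbb P(Z_1+Z_2+Z_3+G_{2t}=0)=\Theta_a(t).$$

Split each of these combs into its negative and nonnegative parts, and take moduli. As in Lemma 3.2(c), $|\zeta_{k+1}|$ then has $0$-profile $\Theta_a$.

If $a\ge2$, then $\Pi_a\ge\Pi_2$, so the same combs also satisfy the bound with $\Theta_2$. By Lemma 6.3, $|\zeta_{k+1}|$ has $0$-profile $\Pi_{\lambda a}^2$.

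To start the induction, note that $|\zeta_0|$ has the trivial profile $\Pi_1^2=0$. For $a=1$ we have $Z_i=\pm\frac12$, so $\Theta_1(1)=\frac14$ and $|\zeta_1|$ has $0$-profile $\Pi_2^2$. Hence $|\zeta_k|$ has $0$-profile $\Pi_{2\lambda^{k-1}}^2$. Conclude by Lemma 3.2(a). ∎

### 6.3 Proof of Theorem B

In each case there is an $m$ with $Q(\zeta_m,0)<1/40$. In case (a) this follows from Lemma 6.2 and Proposition 6.1. In case (b) it follows from Proposition 6.4. In case (c), take $m=0$.

Choose $\rho>0$ with $Q(\zeta_m,\rho)\le1/40$. By (3.2),

$$Q(\xi_m,6000)\le1/40\qquad\text{whenever }\beta\rho\ge6000+2(2n)^m.$$

Theorem 5.3 and the trivial bound $\omega_k\le1$ give $\omega_k\le\gamma^{k-m}$ for all $k$, uniformly in these $\beta$. Items 1, 3 and 4 follow from Proposition 4.1(a) and (d).

For item 2, choose $j_0$ such that $6\Omega_{j_0}\le1/100$ for all these $\beta$. Since $J$ takes both signs, there is an $\eta$ as in Lemma 4.2. That lemma applies after decreasing $T_0$. ∎

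## 7. Discussion and open problems

*Three branches and large atoms.* For $n=3$ we do not cover biased $\pm J$ couplings, or symmetric laws such as the uniform law on $\{\pm1,\pm2\}$. By Section 6.3, for a law taking both signs it suffices to find one level at which all atoms of $\zeta_m$ have mass below $1/40$. We expect such a level to exist whenever $\mathbb P(J=0)=0$.

*Realistic temperatures.* The bound (3.1) treats the thermal correction as a worst-case displacement of every point of a comb. A sharper series estimate would be needed to approach the critical temperature of the $\pm J$ model.

*Other scale factors.* Lemma 3.3 iterates to branches with $b$ pieces in series, where a profile is raised to the power $b$. The expanding profile and the transfer theorem would both have to be adapted.

## Appendix A. Proofs of auxiliary statements

*Proof of Lemma 5.1.* We have $\mathbb Ee^{-sW}=12s^{-4}(e^s+e^{-s}-2-s^2)$. For $s>0$, the two-sided Laplace transform of the distribution function of $W_1+W_2+W_3$ is the cube of this expression divided by $s$. Also, $e^{ms}s^{-r}$ is the transform of $(x+m)_+^{r-1}/(r-1)!$. On the negative half-line only the terms with $m\ge1$ contribute, namely

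$$1728\,s^{-13}\big[e^{3s}-3(2+s^2)e^{2s}+(15+12s^2+3s^4)e^s\big].$$

Let $0\le x\le1$ and $y=1-x$. Evaluating at $-x$ and doubling gives

$$\begin{aligned}138600\,\Theta(x)={}&(2+y)^{12}-6(1+y)^{12}-396(1+y)^{10}+15y^{12}+1584y^{10}+35640y^8\\
={}&3694+20544y+49368y^2+63800y^3+40590y^4-3168y^5-29568y^6\\
&-26928y^7+22770y^8-3520y^9+1056y^{10}-48y^{11}+10y^{12}.\end{aligned}$$

Hence $138600\,(\Theta(x)-y^2-x/70)=x\,r(y)$, where

$$\begin{aligned}r(y)={}&1714+24238y-64994y^2-1194y^3+39396y^4+36228y^5+6660y^6\\
&-20268y^7+2502y^8-1018y^9+38y^{10}-10y^{11}\\
={}&y(3-5y)^2(3111+2900y+892y^2-707y^3-811y^4)+(1714-3761y+2236y^2)\\
&+y^3(3+19y+17y^2+5y^3+7y^4)+y^8(2502-1018y+38y^2-10y^3).\end{aligned}$$

All four summands in the last expression are nonnegative on $[0,1]$; for the quadratic, $3761^2<4\cdot1714\cdot2236$. So $\Theta(x)\ge(1-x)^2+x/70$.

Since $(1-x/\lambda)^2\le(1-x)^2+x/1050$ and $\frac1{70}=\frac1{75}+\frac1{1050}$, the lemma follows for $x\le1$. For $1\le x\le\lambda$, the bound $|\Theta'|\le4$ gives $\Theta(x)\ge\frac{3694}{138600}-\frac4{2099}>0.024$. The required lower bound is below $0.014$ there. ∎

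*Proof of Lemma 6.3.* We may assume $x:=t/a\le\lambda$. We first prove

$$\Theta_a(1)\ge\Theta(1/a),\qquad\Theta_a(t)\ge\Theta(t/a)-0.31\,t^3/a^6\quad(t\ge2).\tag{A.1}$$

*Step 1: the characteristic function.* The characteristic function of $W$ is $\psi(u)=12(u^2-2+2\cos u)/u^4$, and $0\le\psi(u)\le12/u^2$. We have $\psi'(u)=-24u^{-5}\varphi(u)$, where $\varphi(u)=u^2+u\sin u-4+4\cos u$ vanishes at $0$ and

$$\varphi'(u)=(2+\cos u)\Big(u-\frac{3\sin u}{2+\cos u}\Big).$$

The last bracket vanishes at $0$ and has derivative $(1-\cos u)^2/(2+\cos u)^2\ge0$. So $\psi$ is nonincreasing on $(0,\infty)$. Therefore $f(\theta)=\psi(a\theta)/\theta$ is odd, and on $(0,\infty)$ it is decreasing and at most $12/(a^2\theta^3)$.

*Step 2: Poisson summation.* Put $s(\theta)=2\sin(\theta/2)$ and $\Sigma_r(\theta)=\sum_{m\in\mathbb Z}f(\theta+2\pi m)^r$. Let $U_1,U_2$ be uniform on $[-\frac12,\frac12]$ and independent of each other and of the $W_i$.

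The mass of $Z_1$ at a half-integer is the value there of the density of $aW_1+U_1$, whose Fourier transform is $sf$. By Poisson summation, $Z_1$ has characteristic function $s\Sigma_1$. For integer $t$, Fourier inversion gives

$$1-\Theta_a(t)=\frac2\pi\int_0^\pi s^2\,\Sigma_1^3\,\sin t\theta\,d\theta.$$

For $S=a(W_1+W_2+W_3)+U_1+U_2$ it gives

$$\mathbb P(|S|<t)=\frac2\pi\int_0^\infty s^2f^3\sin t\theta\,d\theta=\frac2\pi\int_0^\pi s^2\,\Sigma_3\,\sin t\theta\,d\theta.$$

By unimodality, $\mathbb P(|S|<t)\le1-\Theta(t/a)$. Hence

$$\Theta_a(t)-\Theta(t/a)\ge\frac2\pi\int_0^\pi s^2\,(\Sigma_3-\Sigma_1^3)\sin t\theta\,d\theta.\tag{A.2}$$

*Step 3: sign and size of the error.* For $0<\theta<\pi$, let $f_0\ge f_1\ge\cdots$ be the values of $f$ at $\theta,\,2\pi-\theta,\,2\pi+\theta,\,4\pi-\theta,\dots$. Put $I=\bigcup_i[f_{2i+1},f_{2i}]$. Then $\Sigma_1=|I|$ and $\Sigma_3=\int_I3v^2\,dv\ge|I|^3$. Also $\Sigma_3\le f_0^3$ and $\Sigma_1\ge f_0-f_1$. So

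$$0\le\Sigma_3-\Sigma_1^3\le3f_0^2f_1.$$

This proves (A.1) for $t=1$, because $\sin\theta\ge0$ on $[0,\pi]$.

For $t\ge2$, the elementary bound $s(\theta)\le2\theta(2\pi-\theta)/\pi^2$ gives $s^2f_0^2f_1\le6912/(\pi^5a^6\theta^4)$ on $(0,\pi)$. The negative part of $\sin v$ vanishes on $[0,\pi]$, and is at most $\min(1,v-\pi)$ for $v>\pi$. So the right side of (A.2) is at least

$$-\frac{41472\,t^3}{\pi^6a^6}\int_\pi^\infty\frac{\min(1,v-\pi)}{v^4}\,dv=-\frac{6912}{\pi^6}\Big(\frac1{\pi^2}-\frac1{(\pi+1)^2}\Big)\frac{t^3}{a^6}\ge-0.31\,\frac{t^3}{a^6}.$$

*Step 4: conclusion.* By (A.1) and Lemma 5.1, the claim holds for $t=1$. It also holds whenever $t^2/a^5\le1/24$, because $0.31/24<1/75$. This covers $t\ge3$, where $t^2/a^5\le\lambda^5/27$, and $t=2$ with $a\ge5/2$.

There remains $t=2$ with $2\le a\le5/2$. For $a=2$ the masses of $Z_1$ are $(1,15,15,1)/32$, so

$$\Theta_2(2)=\frac{2(1+45+720)}{32^3}>0.046>\Big(1-\frac4{5\lambda}\Big)^2\ge\Pi_{\lambda a}(2)^2.\qquad∎$$

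*Proof of Proposition 2.1.* By [P, Lemma 6.1], $\star$ preserves symmetric unimodality, and so does the addition of independent variables. So each $\xi_k$ is a mixture of uniform laws on intervals $[-R,R]$, and $\mathbb P(|\xi_k|>x)=\mathbb E(1-x/R)_+$. For independent copies $X,X'$ of $\xi_k$, Jensen's inequality gives

$$\mathbb E(X\diamond X')^2=\int_0^\infty2x\,\mathbb P(|\xi_k|>x)^2\,dx\le\tfrac16\mathbb ER^2=\tfrac12\mathbb E\xi_k^2.$$

The function $d(a,b)=(a\diamond b)^2-(a\star b)^2$ is continuous and nonnegative, and it is positive when $ab\ne0$. For $n=2$,

$$\mathbb E\xi_{k+1}^2=2\,\mathbb E(X\star X')^2\le\mathbb E\xi_k^2-2\,\mathbb Ed(X,X').$$

So the laws of the $\xi_k$ are tight and $\mathbb Ed(X,X')\to0$. Every subsequential limit is therefore the point mass at $0$. Since $\langle\sigma_A\sigma_B\rangle=\tanh\xi_N$, the claim follows. ∎

## References

[AMMP] C. Amoruso, E. Marinari, O. C. Martin and A. Pagnani, *Scalings of domain wall energies in two dimensional Ising spin glasses*, arXiv:cond-mat/0305042.

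[An] T. W. Anderson, *The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities*, Proc. Amer. Math. Soc. 6 (1955), 170–176.

[Bi] Z. W. Birnbaum, *On random variables with comparable peakedness*, Ann. Math. Statist. 19 (1948), 76–81.

[Bo] S. Boettcher, *Reduction of spin glasses applied to the Migdal–Kadanoff hierarchical lattice*, arXiv:cond-mat/0302424.

[BF] A. J. Bray and S. Feng, Phys. Rev. B 36 (1987), 8456–8460.

[BTK] N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, *On the set of divisors of a number*, Nieuw Arch. Wiskunde (2) 23 (1951), 191–193.

[CMR] L. Chayes, J. Machta and O. Redner, *Graphical representations for Ising systems in external fields*, J. Stat. Phys. 93 (1998), 17–32.

[CE] P. Collet and J.-P. Eckmann, *A spin-glass model with random couplings*, Comm. Math. Phys. 93 (1984).

[G] R. M. Gabriel, *The rearrangement of positive Fourier coefficients*, Proc. London Math. Soc. (2) 33 (1932), 32–51.

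[HLP] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.

[J] T. Juškevičius, *The sharp form of the Kolmogorov–Rogozin inequality and a conjecture of Leader–Radcliffe*, arXiv:2201.09861.

[LR] I. Leader and A. J. Radcliffe, *Littlewood–Offord inequalities for random variables*, SIAM J. Discrete Math. 7 (1994), 90–101.

[MWW] M. Madiman, L. Wang and J. O. Woo, *Majorization and Rényi entropy inequalities via Sperner theory*, Discrete Math. 342 (2019), 2911–2923.

[OO] M. Okuyama and M. Ohzeki, work on the absence of spin-glass order on Migdal–Kadanoff lattices (2026), cited here as reported in [P, §§1.1 and 8].

[P] Y. R. Pei, *Positive-temperature spin-glass order on the three-dimensional Migdal–Kadanoff lattice*, arXiv:2609.38220.

[SY] B. W. Southern and A. P. Young, *Real space rescaling study of spin glass behaviour in three dimensions*, J. Phys. C 10 (1977), 2179–2195.
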